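# On Undecidability and Function Elimination in Theories of Differentiable Real Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantifier-free theories $\mathit{RDF}^n$ extend the elementary algebra of the reals with variables for $C^n$ functions, which can be added, compared, and subjected to bounds on their derivatives over intervals. A decision procedure is known for $n=1$. We show that $\mathit{RDF}^n$ is undecidable for every $n\ge 2$, including $n=\infty$. For $n\ge4$ one function variable, with bounds on the function and on its fourth derivative, is enough. We also show that, for every finite $n$, function variables can be eliminated effectively from formulae whose interval constraints all refer to derivatives of the same order.

## 1 Introduction

This paper is concerned with the decision problem for quantifier-free formulae about real functions and their derivatives.

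The first-order theory of the real field is decidable [20]. Cantone, Ferro, Omodeo and Schwartz [5] showed that its existential fragment stays decidable when one adds variables for continuous functions, with predicates for monotonicity and convexity on intervals. Later extensions cover strict convexity [4], $C^1$ functions with bounds on the derivative [3], and sums and scalar multiples of $C^1$ functions [1] (cf. [6] for a survey). All these procedures eliminate the function variables. They replace a function by its values and slopes at finitely many points and collect polynomial constraints on these data. An interpolation theorem then turns every solution of the constraints back into functions. The same pattern underlies hierarchical reasoning in local theory extensions [18], which was applied to real functions in [19]. Ratschan [14] proved decidability for derivatives of any order when there are no constraints over intervals.

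To speak about bounded acceleration or curvature one needs interval constraints on higher derivatives. Buriola, Cantone, Cincotti, Omodeo and Spartà [2] adapted the earlier algorithms to a family of theories $\mathit{RDF}^n$ about $C^n$ functions, and discussed the possibility of a decidable theory $\mathit{RDF}^\infty$ of smooth functions. The completeness of such algorithms again depends on an interpolation theorem, which for $n=1$ is proved in [1]. To our knowledge, the decision problem for the higher orders has remained unresolved.

The familiar causes of undecidability are absent from these theories. They have no sine function [15], no quantifier alternations [9], and no differential equations linking a function to its derivatives (cf. [14]). A constraint over an interval amounts to a linear condition, with constant coefficients, on derivatives of one order. We show that such constraints can nevertheless force periodic behaviour. Our contributions are the following:

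- We prove that $\mathit{RDF}^n$ is undecidable for all $2\le n\le\infty$, and that every recursively enumerable set is definable in it (Theorem 4). Undecidability persists if functions can only be compared strictly (Theorem 5). Together with [1], this places the border of decidability between $n=1$ and $n=2$.
- We prove that for $n\ge 4$ addition of functions is not needed: a single function variable suffices (Theorem 8).
- We give, for every finite $n$, an algorithm which eliminates the function variables from formulae whose interval constraints have one common order (Theorem 12).

*Structure of the paper.* Section 2 introduces the theories and a criterion for undecidability. Section 3 treats second derivatives, and Section 4 formulae with a single function variable. Section 5 presents the elimination method. Section 6 contains a summary and the cases which remain open.

## 2 Preliminaries

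*Notation:* $\mathbb N$ contains $0$, and $y_+=\max(y,0)$. The *$d$-jet* of a function at a point is the list of its derivatives of orders $0,\dots,d$ there. A *mollifier of radius $r$* is an even, non-negative $C^\infty$ function with integral $1$ and support in $[-r,r]$.

**Smoothing.** Let $v:\mathbb R\to\mathbb R$ be such that $v(t)-t^2$ is concave, and let $\varphi$ be a mollifier of radius $r$. We call $u=v*\varphi-\int s^2\varphi(s)\,ds$ a *smoothing of $v$ of radius $r$*. It is a $C^\infty$ function, and $u''\le 2$ because $u-t^2=(v-t^2)*\varphi$ is concave. If $v$ is a monic quadratic polynomial on $[t-r,t+r]$, then $u(t)=v(t)$.

### 2.1 The Theories $\mathit{RDF}^n$

Let $1\le n\le\infty$. Numerical variables range over $\mathbb R$ and function variables over $C^n(\mathbb R)$.

**Terms.** A *function term* is a linear combination of function variables with numerical terms as coefficients. *Numerical terms* are built from numerical variables, $0$ and $1$ using $+,-,\cdot$ and evaluations $D^j[F](s)$. Here $F$ is a function term, $s$ is a numerical term, and $j\le n$ is a natural number. We write $F$ for $D^0[F]$ and $D$ for $D^1$.

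**Formulae.** Formulae are Boolean combinations of atoms $s=s'$ and $s>s'$ and of the following *interval atoms*. In them, $A$ is an interval whose ends are numerical terms or $\pm\infty$.

- $(D^j[F]\bowtie s)_A$, with ${\bowtie}\in\{<,\le,=,\ge,>\}$, states that $F^{(j)}(t)\bowtie s$ for all $t\in A$. This atom has *order* $j$. Comparisons $(F>G)_A$ and $(F=G)_A$ are special cases of order $0$.
- Atoms of order $1$ stating that $F$ is (strictly) increasing or decreasing on $A$.
- Atoms of order $2$ stating that $F$ is (strictly) convex or concave on $A$.

Some languages of this family, such as the one in [3], have no non-strict inequalities of order $0$. Theorems 5 and 8 do not use them. A strict bound of order $0$ is a comparison with a constant function, so it is available in those languages too.

### 2.2 Reductions from Hilbert's Tenth Problem

**Theorem 1 ([20], [12]).**
1. *Every first-order formula over the ordered field $\mathbb R$ can be effectively transformed into an equivalent quantifier-free formula.*
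2. *Every recursively enumerable subset of $\mathbb N^r$ is a projection of the set of natural zeros of a polynomial with integer coefficients. It is undecidable whether such a polynomial has a zero in the natural numbers.*

As in Richardson's work [15], it is enough to describe the natural numbers approximately.

**Definition 1 (Ruler).** A *ruler* consists of formulae $\Psi(L)$ and $\nu(x,e)$, which may share function variables, and an integer $c\ge1$, such that:

- **(R1)** In every model of $\Psi(L)\wedge\nu(x,e)$ with $0<e\le1$, $x\ge0$ and $L\ge c(x+1/e)$, we have $\operatorname{dist}(x,\mathbb N)\le e$.
- **(R2)** For every integer $L\ge1$ and every $0<e\le1$ there are $C^\infty$ functions which satisfy $\Psi(L)$, and satisfy $\nu(x,e)$ for all $x\in\mathbb N$ with $cx\le L$.

**Lemma 2.** *If $\mathit{RDF}^n$ contains a ruler, then satisfiability is undecidable for conjunctions of $\Psi(L)$, instances of $\nu$, and polynomial constraints.*

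*Proof:* Let $P\in\mathbb Z[x_1,\dots,x_r]$. Let $P^+$ be obtained from $P$ by replacing the coefficients with their absolute values, and put
$$\Lambda(\bar x)=1+\textstyle\sum_j(\partial_jP^+)(x_1+1,\dots,x_r+1).$$
If all $x_j\ge0$ and $\max_j|x_j-z_j|\le e\le1$, then $|P(\bar x)-P(\bar z)|\le e\Lambda(\bar x)$ by the mean value theorem. Consider the formula
$$\Psi(L)\wedge e>0\wedge e\Lambda(\bar x)<1\wedge P(\bar x)=0\wedge\bigwedge_j\big(x_j\ge0\wedge eL\ge c(ex_j+1)\wedge\nu(x_j,e)\big).$$
In any model we have $e<1$, so (R1) gives $\bar z\in\mathbb N^r$ with $|P(\bar z)|<1$. Hence $P(\bar z)=0$. Conversely, given a natural zero $\bar x$ of $P$, we choose $e$ small, then a large integer $L$, and apply (R2). The claim follows from Theorem 1. □

## 3 Bounds on second derivatives

### 3.1 Defining the natural numbers

We use function variables $u_i$ with indices modulo $5$. Let $\Phi(L)$ be the conjunction of
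$$(D^2[u_i]\le2)_{[0,L]}\quad\text{and}\quad\big(|u_{i+2}-2u_{i+1}-2|\le250\,u_i\big)_{[0,L]}\quad\text{for all } i,$$
together with $u_0(0)=D[u_0](0)=0$, $u_1(0)=1$ and $D[u_1](0)=-2$. The second condition abbreviates two atoms of order $0$, and it implies $u_i\ge0$ on $[0,L]$.

When $u_i$ has a double zero, the second condition fixes the value and slope of $u_{i+2}$. With these data, $u_{i+2}$ can stay non-negative only by bending as much as the first condition allows. It then has a double zero two units later.

**Lemma 3.**
1. *In every model of $\Phi(L)$, and for every $k\in\mathbb N$ with $k+2\le L$, we have $u_k(k)=0$ and $u_{k+1}(t)=(t-k-1)^2$ on $[k,k+1]$.*
2. *There are $C^\infty$ functions which satisfy $\Phi(L)$ for all $L$, with $u_i(k)=\operatorname{dist}(k,i+5\mathbb Z)^2$ for all integers $k$.*

*Proof:* (1) Consider the statement
$$H(k):\qquad u_k(k)=u_k'(k)=0,\quad u_{k+1}(k)=1,\quad u_{k+1}'(k)=-2.$$
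$H(0)$ is part of $\Phi(L)$. Assume $H(k)$ and $k+2\le L$. The function $w=u_{k+2}-2u_{k+1}-2$ satisfies $|w(t)|\le250u_k(t)=o(t-k)$ as $t\downarrow k$. Hence $w(k)=w'(k)=0$, that is, $u_{k+2}(k)=4$ and $u_{k+2}'(k)=-4$.

For $j=1,2$ let $h_j(t)=u_{k+j}(t)-(t-k-j)^2$. This function is concave on $[k,k+j]$ and $h_j(k)=h_j'(k)=0$, so it is non-increasing there. Since $h_j(k+j)=u_{k+j}(k+j)\ge0$, it vanishes on $[k,k+j]$. This proves the claim for $k$, and it also proves $H(k+1)$.

(2) The function $\operatorname{dist}(t,5\mathbb Z)^2-t^2$ is a minimum of affine functions, hence concave. Let $u$ be a smoothing of $\operatorname{dist}(t,5\mathbb Z)^2$ of radius $1/4$, and let $u_i(t)=u(t-i)$. Then $u$ has period $5$ and $u''\le2$. Moreover $u(s)=s^2$ for $|s|\le9/4$, and $4-\frac1{16}\le u\le\frac{25}4$ on $[\frac94,\frac{11}4]$.

It remains to check that $|u(s-2)-2u(s-1)-2|\le250\,u(s)$ for all $s$. For $|s|\le1/4$ the left side is $|(s-2)^2-2(s-1)^2-2|=s^2=u(s)$. If $\operatorname{dist}(s,5\mathbb Z)\ge1/4$, the left side is at most $29/2$ and the right side is at least $250/16>29/2$. □

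**Theorem 4.** *Let $2\le n\le\infty$. Every recursively enumerable subset of $\mathbb N^r$ is the set of values taken by $r$ numerical variables in the models of an $\mathit{RDF}^n$-formula with five function variables. In particular, satisfiability in $\mathit{RDF}^n$ is undecidable, and the valid formulae are not recursively enumerable.*

*Proof:* Let $\mathrm{Nat}(x)$ be the formula
$$0\le5x\le L-2\ \wedge\ u_0(5x)=0\ \wedge\ \textstyle\bigwedge_{i=1}^4u_i(5x)\ge1.$$
Consider a model of $\Phi(L)\wedge\mathrm{Nat}(x)$ and let $k=\lfloor5x\rfloor$. If $5x\ne k$, then $0<u_{k+1}(5x)<1$ by Lemma 3(1), which $\mathrm{Nat}(x)$ excludes. So $5x=k$. As $u_k(k)=0$, we have $k\equiv0\pmod5$, and thus $x\in\mathbb N$. Conversely, the functions of Lemma 3(2) satisfy $\mathrm{Nat}(x)$ for all $x\in\mathbb N$ with $5x\le L-2$.

Therefore the values of $\bar x$ in the models of $\Phi(L)\wedge\bigwedge_j\mathrm{Nat}(x_j)\wedge P(\bar x)=0$ are exactly the natural zeros of $P$. Now apply Theorem 1. □

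**Remark 1.** We can replace each $u_i$ by $D^k[f_i]$ in the proof. Hence, for every $k$ and every $n\ge k+2$, satisfiability is undecidable for formulae whose interval atoms have orders $k$ and $k+2$.

### 3.2 Strict comparisons

The formula $\Phi(L)$ forces functions to touch, which strict comparisons do not allow. We now use a system in which any slack grows exponentially along the interval. On a long interval the initial slack must then be very small.

**Theorem 5.** *Let $2\le n\le\infty$. Satisfiability in $\mathit{RDF}^n$ is undecidable already for formulae whose interval atoms are bounds $D^2[u]\le2$ and strict inequalities of order $0$ with integer coefficients.*

*Proof:* We use function variables $u_i$ with indices modulo $11$, and the interval $A=[-2,L]$. Let $\Psi(L)$ be the conjunction of
$$(D^2[u_i]\le2)_A,\qquad(-1<u_i<31)_A,\qquad(9u_{i+1}-6u_{i+2}+u_{i+3}>-6)_A$$
for all $i$, and of the equations $u_j(j-r)=r^2$ for $j\in\{1,2\}$ and $r\in\{1,2,3\}$. Let
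$$\nu(x,e):=\textstyle\bigwedge_i\big(u_i(x)<1+e/2\ \vee\ u_i(x)>4-e/2\big).$$
By Lemma 2 it suffices to show that these formulae form a ruler for a large enough $c$. We will use the identity
$$9(t-k-1)^2-6(t-k-2)^2+(t-k-3)^2=4(t-k)^2-6.\tag{1}$$

**Claim 1:** (R1) holds.

For integers $j\ge1$ let $y_j(t)=u_j(t)-(t-j)^2$. These functions are concave on $A$. By (1), for all $k\in\mathbb N$ and $t\in A$,
$$9y_{k+1}(t)-6y_{k+2}(t)+y_{k+3}(t)>-4(t-k)^2.\tag{2}$$

*Step 1: The slack is small.* Let $N=\lfloor L\rfloor-1$, and define
$$\begin{aligned}
X_k&=2y_{k+2}(k)-3y_{k+1}(k)-y_{k+2}(k+1)&&(0\le k\le N),\\
\sigma_k&=9y_{k+1}(k)-6y_{k+2}(k)+y_{k+3}(k)&&(0\le k<N),\\
\tau_k&=2y_{k+3}(k+1)-y_{k+3}(k)-y_{k+3}(k+2)&&(-2\le k<N).
\end{aligned}$$
We have $\sigma_k\ge0$ by (2) and $\tau_k\ge0$ by concavity. Expanding the definitions gives
$$X_{k+1}=3X_k+\sigma_k+\tau_k.$$
The equations in $\Psi(L)$ give $X_0=\tau_{-2}=\tau_{-1}=0$, and the bounds on the $u_i$ give $X_N\le62$. Hence all $X_k$ are non-negative, and $\sigma_k+\tau_k\le X_{k+1}\le62\cdot3^{k+1-N}$ for $0\le k<N$.

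Put $M=\lfloor x\rfloor$ and $\eta=62\cdot3^{M-N}$. If $c$ is large, then $\eta\le1$ and $M\le N$. All $\sigma_k$ and $\tau_k$ with $k<M$ are at most $\eta$.

*Step 2: The functions are close to parabolas.* For $1\le j\le M+2$ let $Y_j$ be the affine function which agrees with $y_j$ at $j-3$ and $j-1$. Note that $Y_1=Y_2=0$. The concave function $y_j-Y_j$ vanishes at these two points and equals $\tau_{j-3}/2$ at their midpoint. Therefore
$$0\le y_j-Y_j\le\eta\ \text{ on }[j-3,j-1],\qquad y_j-Y_j\le0\ \text{ on the rest of }A.\tag{3}$$
For $0\le k<M$ let $Z_k=9Y_{k+1}-6Y_{k+2}+Y_{k+3}$. Then $Z_k(k)=\sigma_k+3\tau_{k-1}\in[0,4\eta]$. By (2) and (3),
$$Z_k(t)\ge-4(t-k)^2-10\eta\qquad\text{for }|t-k|\le1.$$
Taking $t=k\pm\sqrt\eta$, we see that the slope of $Z_k$ is at most $18\sqrt\eta$ in absolute value. So $|Z_k|\le22(M+1)\sqrt\eta$ on $[0,M+1]$. Since $Y_{k+3}=6Y_{k+2}-9Y_{k+1}+Z_k$, induction gives $|Y_j|\le16^j\cdot22(M+1)\sqrt\eta$ on this interval. With (3) we obtain
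$$|y_{M+2}(x)|\le\eta+16^{M+2}\cdot22(M+1)\sqrt\eta\le2^{a(x+1)-L/2}$$
for an absolute constant $a$. If $c$ is large, then $L\ge c(x+1/e)$ makes the right side at most $e/2$.

*Step 3: Conclusion.* The number $z=M+2-x$ lies in $[1,2]$, and $|u_{M+2}(x)-z^2|\le e/2$. By $\nu(x,e)$ we have $z^2<1+e$ or $z^2>4-e$. So $x$ is within $e$ of $M+1$ or of $M$.

**Claim 2:** (R2) holds.

Define real numbers $a_j$, $j\in\mathbb Z$, by $a_1=a_2=0$ and $9a_{k+1}-6a_{k+2}+a_{k+3}=1$ for all $k\in\mathbb Z$. For $\varepsilon>0$ let $u_i$ be a smoothing of radius $\varepsilon$ of
$$\min\{(t-j)^2+\varepsilon a_j\ :\ j\equiv i\ (\mathrm{mod}\ 11),\ |j|\le L+20\}.$$
Then $u_i''\le2$. As $\varepsilon\to0$, the function $u_i$ tends to $d_i^2$ uniformly on $A$, where $d_i(t)=\operatorname{dist}(t,i+11\mathbb Z)\le11/2$. For small $\varepsilon$ we also have
$$u_j(t)=(t-j)^2+\varepsilon a_j\qquad\text{whenever }t\in A\text{ and }|t-j|\le21/4.\tag{4}$$
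Thus for small $\varepsilon$ the bounds $-1<u_i<31$ and the six equations hold. So does $\nu(x,e)$ for all natural $x\le L$, because $d_i(x)^2$ is the square of an integer.

For the remaining atoms, let $t\in A$ and $\delta=d_{i+2}(t)$. Choose $k\equiv i\pmod{11}$ with $|t-k-2|=\delta$. If $\delta\le17/4$, then (4) and (1) give
$$9u_{i+1}(t)-6u_{i+2}(t)+u_{i+3}(t)=4(t-k)^2-6+\varepsilon>-6.$$
If $\delta\ge17/4$, then $d_{i+1}(t)\ge\delta-1$ and $d_{i+3}(t)\ge\delta-1$. The limit of the left side is then at least $10(\delta-1)^2-6\delta^2\ge-11/4$. By uniform convergence, the inequality holds on all of $A$ for small $\varepsilon$. □

## 4 A single function variable

We now do without sums and comparisons of functions. Let
$$E(k+s)=(-1)^k(5-24s^2+16s^4)\qquad(k\in\mathbb Z,\ |s|\le\tfrac12).$$
This is a $C^3$ function. On $(k-\frac12,k+\frac12)$ it has the sign $(-1)^k$, and $E^{(4)}=384(-1)^k$ there. Moreover,
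$$|E(t)|\le5-20\operatorname{dist}(t,\mathbb Z)^2.\tag{5}$$

The function $E$ is the Euler spline of degree four. It is extremal in the Landau–Kolmogorov inequality [11], by which $|f|\le5$ and $|f^{(4)}|\le384$ on $\mathbb R$ imply $|f''|\le48$. Since $E\notin C^4$, it cannot be the value of a function variable. We use instead that on a finite interval smooth functions can exceed the bound $48$, but only by staying close to $E$. The decaying kernel in the next proof is of the kind used by Schoenberg [17] and by de Boor and Schoenberg [8]; for extremal problems on finite intervals cf. [13]. As we need a quantitative statement, we give direct proofs.

Let $\Psi_4(L)$ be the formula
$$(-5<f<5)_{[0,L]}\wedge(-384<D^4[f]<384)_{[0,L]}\wedge D[f](0)=0\wedge D^3[f](0)=0\wedge D^2[f](0)<-48.$$

**Lemma 6.** *There is a constant $c_0$ such that every model of $\Psi_4(L)$ satisfies $|f(t)-E(t)|\le c_0\,4^{t-L}$ for all $t\in[0,L]$.*

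*Proof:* All constants in this proof are absolute. Let $g=f-E$ and $N=\lfloor L\rfloor$. On $[0,L]$ we have $|g|\le10$ and, almost everywhere, $|g^{(4)}|\le768$. The claim is thus trivial for $t>N-3$, and we may assume $N\ge3$. Within $[0,L]$, for all integers $k$,
$$(-1)^kg(k)\le0,\qquad(-1)^kg^{(4)}\le0\ \text{ on }(k-\tfrac12,k+\tfrac12).\tag{6}$$
A cubic is determined by its values at four points. Taylor's formula therefore gives, for $0\le k\le N-3$,
$$\max_{j\le3}\ \sup_{[k,k+3]}|g^{(j)}|\le c_1\Big(\max_{0\le i\le3}|g(k+i)|+\int_k^{k+3}|g^{(4)}|\Big).\tag{7}$$

*Step 1: The kernel.* Let $\rho=\sqrt{5/6}$, $\mu=\frac{1+\rho}{1-\rho}=11+2\sqrt{30}>16$, and $\pi(s)=s(1-3\rho s+2s^2)$. The quadratic factor is at least $1/16$. We have
$$\pi(\pm\tfrac12)=\pm\tfrac34(1\mp\rho),\qquad\pi'(\pm\tfrac12)=\mp3\rho(1\mp\rho),\qquad\pi''(\pm\tfrac12)=\pm6(1\mp\rho).$$
Thus $\pi^{(j)}(-\frac12)=-\mu\,\pi^{(j)}(\frac12)$ for $j\le2$. Consequently
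$$K(t)=(-\mu)^{-k}\,\pi(t-k-\tfrac12)\qquad(k\in\mathbb N,\ k\le t\le k+1)$$
defines a $C^2$ function on $[0,\infty)$, with $K'''=12(-\mu)^{-k}$ on $(k,k+1)$. At points within distance $\frac12$ of $k$ we have $(-1)^kK\le0$. So $Kg^{(4)}\ge0$ by (6).

*Step 2: Integration by parts.* Let $B=Kg'''-K'g''+K''g'$. Then
$$\int_0^NKg^{(4)}+\int_0^NK'''g'=B(N)-B(0).$$
Since $g'(0)=g'''(0)=0$, $g''(0)<0$ and $K'(0)>0$, we have $B(0)\ge0$. By (7) with $k=N-3$, we have $|B(N)|\le c_2\mu^{-N}$. Using (6),
$$\int_0^NK'''g'=12\sum_{k<N}(-\mu)^{-k}\big(g(k+1)-g(k)\big)\ \ge\ 12\sum_{k\le N}\mu^{-k}|g(k)|.$$
Indeed, the coefficient of each $g(k)$ has the sign $-(-1)^k$ and absolute value at least $12\mu^{-k}$. It follows that
$$|g(k)|\le c_3\,16^{k-N}\quad(k\le N),\qquad\int_k^{k+1}|t-k-\tfrac12|\,|g^{(4)}(t)|\,dt\le c_3\,16^{k-N}\quad(k<N).$$

*Step 3: Conclusion.* We split $[k,k+1]$ according to whether $|t-k-\frac12|\le4^{k-N}$. This gives $\int_k^{k+1}|g^{(4)}|\le(1536+c_3)\,4^{k-N}$. The claim now follows from (7). □

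**Lemma 7.** *For every integer $L\ge1$ and every $\eta>0$ there is a $C^\infty$ function $f$ which satisfies $\Psi_4(L)$ and $|f-E|<\eta$ on $[0,L]$.*

*Proof:* Constants in this proof may depend on $L$. Choose $b_1,\dots,b_L$ successively so that
$$S(t)=-t^2+\sum_{k=1}^Lb_k\,(t-k+\tfrac12)_+^3$$
vanishes at $1,\dots,L$. As also $S(0)=0$, we have $|S(t)|\le C\operatorname{dist}(t,\mathbb Z)$ on $[0,L]$ for some $C$. For $t\ge0$ let
$$F_\varepsilon(t)=5-(24+\varepsilon)t^2+16t^4+32\sum_{k=1}^L(-1)^k\Big(t-k+\tfrac12+(-1)^k\frac{\varepsilon b_k}{128}\Big)_+^4,$$
and extend $F_\varepsilon$ to an even function. On $[0,L]$ we have $F_0=E$ and, uniformly, $F_\varepsilon=E+\varepsilon S+O(\varepsilon^2)$. By (5) and the bound on $S$, we get $|F_\varepsilon|\le5+O(\varepsilon^2)$ on $[0,L]$. For small $\varepsilon$ the knots remain positive and in order. So $F_\varepsilon$ is $C^3$, and $|F_\varepsilon^{(4)}|=384$ away from the knots.

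Let $G=(1-\varepsilon/48)F_\varepsilon$. For small $\varepsilon>0$ we have $|G|<5$ and $|G-E|<\eta$ on $[0,L]$. Furthermore,
$$|G^{(4)}|=384-8\varepsilon\ \text{ almost everywhere},\qquad G''(0)=-48-\varepsilon+\varepsilon^2/24<-48.$$
Let $f$ be the convolution of $G$ with a mollifier of small radius. It inherits the strict inequalities and satisfies $|f^{(4)}|\le384-8\varepsilon$. It is even, so $f'(0)=f'''(0)=0$. □

**Theorem 8.** *Let $4\le n\le\infty$. Satisfiability in $\mathit{RDF}^n$ is undecidable already for conjunctions with a single function variable $f$, whose only interval atoms are $(-5<f<5)_{[0,L]}$ and $(-384<D^4[f]<384)_{[0,L]}$.*

*Proof:* We show that $\Psi_4(L)$ and $\nu(x,e):=f(2x)>5-e^2$ form a ruler. Choose $c\ge2$ so large that $L\ge c(x+1/e)$ implies $c_04^{2x-L}\le e^2$ whenever $x\ge0$ and $0<e\le1$.

Under the hypotheses of (R1), Lemma 6 gives $E(2x)>5-2e^2>0$. So the integer $k$ nearest to $2x$ is even, and $20(2x-k)^2<2e^2$ by (5). Hence $|x-k/2|\le e$. Condition (R2) follows from Lemma 7 with $\eta=e^2$, since $E=5$ at the even integers. Now apply Lemma 2. □

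## 5 Eliminating function variables

The formulae used so far combine interval atoms of two different orders. We show that this cannot be avoided. Throughout this section $n$ is finite.

**Definition 2.** A formula is *homogeneous* if all its interval atoms have the same order $k\le n$. There is no restriction on the derivatives evaluated in numerical terms. A *spline of size $N$* is a function which consists of at most $N$ polynomial pieces of degree at most $N$.

We prove that a satisfiable homogeneous formula has a model consisting of splines of computably bounded size. For one function with a bound on $|f^{(k)}|$, where $f^{(k)}$ may be discontinuous, a result of this type is Karlin's theorem on perfect splines [10]. Here we must handle several coupled functions, mixed strict and non-strict inequalities, and the requirement that the model be $C^n$.

### 5.1 Completing finitely many jets to a spline

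Fix $k\le n$, put $d=n-k$, and fix affine functions $\ell_1,\dots,\ell_p:\mathbb R^m\to\mathbb R$. A size is called *bounded* if it is at most a computable function of $m$, $n$ and $p$. For $I\subseteq\{1,\dots,p\}$ we define the convex *cell*
$$R_I=\{v:\ \ell_i(v)=0\text{ for }i\in I,\ \ \ell_i(v)>0\text{ for }i\notin I\}.$$
It is open in the affine space $V_I=\{v:\ell_i(v)=0\text{ for }i\in I\}$. The *moments* of a curve $H:[a,b]\to\mathbb R^m$ form the vector $\operatorname{mom}(H)=(\int_a^bt^jH(t)\,dt)_{0\le j<k}$.

Let $\theta$ be the polynomial of degree $2d+1$ with $\theta(0)=0$, $\theta(1)=1$ and $\theta'(s)$ proportional to $s^d(1-s)^d$. It maps $[0,1]$ onto $[0,1]$.

**Lemma 9.** *Let $H$ be a $C^d$ curve on an interval $[a,a+\delta_0]$, with $\ell_i(H)\ge0$ for all $i$ and $\ell_i(H)=0$ for $i\in I$. Let $v\in R_I$. For all small $\delta>0$ there is a polynomial curve of degree at most $3d+2$ which maps $(a,a+\delta]$ into $R_I$, has the $d$-jet of $H$ at $a$, and has the $d$-jet of the constant $v$ at $a+\delta$. Its values on $[a,a+\delta]$ stay bounded as $\delta\to0$.*

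*Proof:* Let $T$ be the Taylor polynomial of $H$ of degree $d$ at $a$, and let $T_1(t)=T(t)+(t-a)^{d+1}(v-H(a))$. The Taylor polynomial of $\ell_i\circ H$ is $\ell_i\circ T$. If it is zero, then $\ell_i(T_1(t))=(t-a)^{d+1}\ell_i(v)$. Otherwise $i\notin I$, and its lowest non-zero coefficient in powers of $t-a$ is positive. Hence $T_1$ maps $(a,a+\delta]$ into $R_I$ for small $\delta$. The curve $T_1(t)+\theta\big(\frac{t-a}\delta\big)(v-T_1(t))$ has the required properties. □

The same statement holds for right endpoints.

**Lemma 10.** *Let $H:[a,b]\to\mathbb R^m$ be a $C^d$ curve which maps $(a,b)$ into $R_I$. Then there is a $C^d$ spline of bounded size which maps $(a,b)$ into $R_I$, and has the same moments and the same $d$-jets at $a$ and $b$ as $H$.*

*Proof:* Let $\mathcal H$ be the convex set of all $C^d$ curves which have these two jets and map $(a,b)$ into $R_I$.

*Step 1: Approximation by splines.* Let $H_1\in\mathcal H$, let $q$ be an $\mathbb R^m$-valued polynomial of degree $<k$, and let $\eta>0$. We construct a spline $S\in\mathcal H$ of bounded size with
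$$\int_a^b\langle q,S\rangle\ge\int_a^b\langle q,H_1\rangle-\eta.\tag{8}$$
Fix $v\in R_I$. On $[a,a+\delta]$ and $[b-\delta,b]$ define $S$ by Lemma 9. For small $\delta$, these two intervals contribute at most $\eta/4$ in absolute value to each integral in (8).

The compact set $H_1([a+\delta,b-\delta])$ lies, for some $\varepsilon>0$, in the polytope
$$Q=\{w\in V_I:\ \ell_i(w)\ge\varepsilon\text{ for }i\notin I,\ \|w\|_\infty\le1/\varepsilon\}\subseteq R_I.$$
It has at most $2^{p+2m}$ vertices. For $t\in[a+\delta,b-\delta]$ let $S_0(t)$ be a vertex at which $\langle q(t),\cdot\rangle$ is maximal on $Q$. For two vertices $w,w'$, the polynomial $\langle q(t),w-w'\rangle$ is zero or has fewer than $k$ roots. So $S_0$ can be chosen to be a step function with a bounded number of steps. Clearly $\langle q,S_0\rangle\ge\langle q,H_1\rangle$ pointwise.

We replace each jump of $S_0$, and the two jumps between $v$ and $S_0$, by a rescaled copy of $\theta$ on a very short interval. This changes the integral by less than $\eta/2$. The values stay in $R_I$ by convexity. The result is the required spline $S$.

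*Step 2: Exact moments.* Let $\mathcal S\subseteq\mathcal H$ be the set of splines whose size is within the bound of Step 1. It is non-empty (take $q=0$), which finishes the proof if $k=0$. Let $k\ge1$. Every linear functional of the moments has the form $\int\langle q,\cdot\rangle$. By (8) and the separation theorem, $\operatorname{mom}(\mathcal H)$ lies in the closure of the convex hull of $\operatorname{mom}(\mathcal S)$.

Let $W$ be the direction space of $V_I$. Then $\operatorname{mom}(\mathcal H)$ is contained in the affine space $\operatorname{mom}(H)+W^k$. Let $\beta\ge0$ be a non-zero smooth function with compact support in $(a,b)$. We have $H+\beta q\in\mathcal H$ for all small $W$-valued polynomials $q$ of degree $<k$. The linear map $q\mapsto\operatorname{mom}(\beta q)$ is a bijection onto $W^k$, since the matrix $(\int t^{i+j}\beta)_{i,j<k}$ is positive definite. So $\operatorname{mom}(H)$ is an interior point of $\operatorname{mom}(\mathcal H)$ in this affine space.

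In finite dimension, a convex set and its closure have the same interior [16, Theorem 6.3]. Hence $\operatorname{mom}(H)$ lies in the convex hull of $\operatorname{mom}(\mathcal S)$. By Carathéodory's theorem it is a convex combination of the moments of at most $km+1$ elements of $\mathcal S$. The same convex combination of these splines belongs to $\mathcal H$ and has bounded size. □

A given model may change cells infinitely often. In the next proof we bound the number of changes by excluding long alternations, in the manner of Davenport and Schinzel [7].

**Proposition 11.** *Let $J\ne\mathbb R$ be a non-empty open interval, and let $F\in C^n(\mathbb R,\mathbb R^m)$ satisfy $\ell_i(F^{(k)})\ge0$ on $J$ for all $i$. Then there is a $C^n$ spline $\tilde F$ of bounded size on the closure of $J$ such that:*
1. *$\tilde F$ and $F$ have the same $n$-jets at the finite ends of $J$;*
2. *for all $i$ and $t\in J$ we have $\ell_i(\tilde F^{(k)}(t))\ge0$, with strict inequality whenever $\ell_i(F^{(k)}(t))>0$.*

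*Proof:* Let $G=F^{(k)}$. Assume first that $J=(a,\infty)$; the other half-line is symmetric. Let $I$ be the set of all $i$ such that $\ell_i(G)$ vanishes on $J$. A suitable average of finitely many values of $G$ is a point $v\in R_I$. We take the curve of Lemma 9, continue it by the constant $v$, and integrate it $k$ times starting from the jet of $F$ at $a$.

Now let $J=(a,b)$. Call a $C^d$ curve $H$ on $[a,b]$ *admissible* if $\ell_i(H)\ge0$ for all $i$, and $H$ has the same moments and the same $d$-jets at $a$ and $b$ as $G$. If we integrate such a curve $k$ times starting from the jet of $F$ at $a$, then by Taylor's formula with integral remainder we reach the $n$-jet of $F$ at $b$. So it suffices to find an admissible spline $\tilde G$ of bounded size such that, on $J$, $\ell_i(\tilde G)>0$ wherever $\ell_i(G)>0$.

Let $U_i$ be the set of all $t\in J$ such that $\ell_i(H(t))>0$ for some admissible $H$. It is a union of open sets, so countably many admissible curves $H_1,H_2,\dots$ suffice to cover all the $U_i$. Choose $\lambda_r>0$ with $\sum\lambda_r=1$ and $\sum\lambda_r\|H_r\|_{C^d}<\infty$. Then $H=\sum\lambda_rH_r$ is admissible, and on $J$ we have $\ell_i(H)>0$ exactly on $U_i$. Put $I(t)=\{i:t\notin U_i\}$.

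**Claim:** There are no points $t_0<\dots<t_{k+1}$ in $J$ and sets $I\ne I'$ with $I(t_j)=I$ for even $j$ and $I(t_j)=I'$ for odd $j$.

Assume that there are. Let $v=H(t_1)-H(t_0)$ and $w_j=(-1)^j\prod_{l\ne j}|t_j-t_l|^{-1}$. Up to a common sign the $w_j$ are the coefficients of a divided difference, so $\sum_jw_jq(t_j)=0$ for every polynomial $q$ of degree at most $k$. Let $\beta$ be a mollifier of small radius with $\beta(0)>0$, and let
$$H_\varepsilon(t)=H(t)+\varepsilon\sum_jw_j\,\beta(t-t_j)\,v.$$
Since $\int t^r\beta(t-s)\,dt$ is a polynomial of degree $r$ in $s$, the curve $H_\varepsilon$ has the same moments as $H$. It also has the same jets at $a$ and $b$.

Let $\ell_i^0$ be the linear part of $\ell_i$. For $i\in I$ we have $\ell_i^0(v)=\ell_i(H(t_1))\ge0$. For $i\in I'$ we have $\ell_i^0(v)=-\ell_i(H(t_0))\le0$. So near each $t_j$ the perturbation does not decrease any $\ell_i$ with $i\in I(t_j)$, while the other $\ell_i(H)$ are positive there. Hence $H_\varepsilon$ is admissible for small $\varepsilon>0$. But if $i\in I\setminus I'$ then $\ell_i(H_\varepsilon(t_0))>0$, and if $i\in I'\setminus I$ then $\ell_i(H_\varepsilon(t_1))>0$. Either case contradicts the definition of $U_i$. This proves the claim.

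Suppose that $I(t)$ changed its value more than $(k+1)4^p$ times along a finite increasing sequence of points. Then some change from a set $I$ to a set $I'$ would occur $k+2$ times, contrary to the claim. So $I(t)$ is locally constant except at no more than $(k+1)4^p$ points. These points cut $J$ into open intervals, on each of which $H$ stays in one cell. We apply Lemma 10 on each of them and join the results. We obtain an admissible spline $\tilde G$ of bounded size such that, on $J$, $\ell_i(\tilde G)>0$ exactly on $U_i$. Since $G$ is admissible, $U_i$ contains every point of $J$ at which $\ell_i(G)>0$. □

### 5.2 The elimination algorithm

**Theorem 12.** *Let $n$ be finite. For every homogeneous $\mathit{RDF}^n$-formula $\phi(\bar x,\bar f)$ one can compute a quantifier-free formula $\psi(\bar x)$ over the ordered field $\mathbb R$ which is equivalent to $\exists\bar f\,\phi(\bar x,\bar f)$. In particular, satisfiability of homogeneous formulae is decidable.*

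*Proof:* Let $k$ be the order of the interval atoms of $\phi$, and let $F=(f_1,\dots,f_m)$ together with values for $\bar x$ be a model. Let $X\subseteq\mathbb R$ consist of:

- the point $0$ and the values of all arguments $s$ of subterms $D^j[\cdot](s)$;
- the finite ends of all intervals in $\phi$;
- for every false interval atom, at most three points which witness that it is false.

The size of $X$ is computably bounded in terms of $\phi$. If $\tilde F$ has the same $n$-jets as $F$ on $X$, then by induction all numerical terms keep their values. So numerical atoms keep their truth values, and false interval atoms remain false.

Let $J$ be a component of $\mathbb R\setminus X$. Each interval of $\phi$ contains $J$ or is disjoint from it. Every true atom whose interval contains $J$ gives one or two inequalities $\ell_i(F^{(k)})\ge0$ on $J$, some of them strict. For monotonicity and convexity we use the usual characterization on non-degenerate intervals: the first, respectively second, derivative has a fixed weak sign, and in the strict case its zero set has empty interior.

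We apply Proposition 11 on each $J$ and join the results to a $C^n$ spline $\tilde F$ on $\mathbb R$. The jets on $X$ are unchanged. On each $J$ the inequalities persist and their zero sets do not grow. So true interval atoms remain true, and $\tilde F$ is a model with the same values for $\bar x$. Its size is at most a number $N$ computable from $\phi$.

The formula $\psi$ is therefore obtained as follows.

*Step 1:* Compute $N$. Introduce numerical variables for the knots and coefficients of $m$ splines of size $N$.

*Step 2:* Write a first-order formula over $\mathbb R$ stating that these splines are $C^n$ and satisfy $\phi$. Evaluations become case distinctions over the pieces, and interval atoms become universally quantified formulae.

*Step 3:* Quantify the new variables existentially and eliminate all quantifiers by Theorem 1. □

**Example 1.** Consider the homogeneous $\mathit{RDF}^2$-formula
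$$(0\le D^2[f]\le2)_{[0,1]}\wedge f(0)=0\wedge D[f](0)=0\wedge D[f](1)=1\wedge f(1)=x.$$
Here $x=\int_0^1(1-t)f''(t)\,dt$ and $\int_0^1f''=1$. The extreme values $1/4$ and $3/4$ would require $f''$ to jump at $1/2$. Eliminating $f$ therefore gives $1/4<x<3/4$, although all interval atoms are non-strict.

## 6 Conclusions

We showed that the theories $\mathit{RDF}^n$ are undecidable for all $n\ge2$, and that their valid formulae admit no sound and complete effective calculus. The decidability result for $C^1$ functions in [1] thus extends to no higher order. Constant bounds on second derivatives, together with sums and strict comparisons of functions, are already enough for undecidability. From the fourth derivative on, bounds on a single function suffice. All formulae in our reductions have $C^\infty$ models when they are satisfiable, so the results hold for $\mathit{RDF}^\infty$ as well.

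We then showed that function variables can be eliminated when all interval atoms have the same order, because such formulae have spline models of bounded size. By Remark 1, this fails as soon as two orders $k$ and $k+2$ are allowed.

Two cases are not covered by our results. The first is the fragment without addition of functions for $n=2$ and $n=3$. The second consists of the formulae whose interval atoms have two consecutive orders $k$ and $k+1$, with $k\ge1$. We have also made no attempt to optimize the bound on the size of the splines in Theorem 12.
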